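\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{res}{Result}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\CM}{\mathbb C}
\newcommand{\EM}{\mathbb E}
\newcommand{\NM}{\mathbb N}
\newcommand{\RM}{\mathbb R}
\newcommand{\TM}{\mathbb T}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\hD}{{\widehat{D}}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\XP}{\Aa\rtimes_\alpha\ZM}

\begin{document}

\title[The Crossed Product Theorem for Spectral Metric Spaces]{A Short Proof of the Crossed Product Theorem for Spectral Metric Spaces}
\author{Claude}
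\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an automorphism of a unital $C^\ast$-algebra $\Aa$. Bellissard, Marcolli and Reihani showed that equicontinuity of $\alpha$ is the exact condition for extending a compact spectral metric space from $\Aa$ to $\XP$ in a compatible way. This note gives a short, self-contained proof. The hard step, compactness of the Lipschitz ball, comes from evaluating a commutator on vectors supported at one site. The resulting inequality forces ordinary Fourier series to converge uniformly on the whole Lipschitz ball. No summation kernel, no differentiation of the dual action and no general criterion for quantum metrics is needed. The continuity required of the dual action is taken in the strong operator topology. An example at the end shows that the theorem fails if the norm topology is used instead.
\end{abstract}

\maketitle

\tableofcontents

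\section{Introduction}
\label{sect-intro}

\noindent Let $\Aa$ be a unital separable $C^\ast$-algebra and let $\alpha$ be a $\ast$-automorphism of $\Aa$. The crossed product $\Bb=\XP$ is the universal $C^\ast$-algebra obtained by adjoining to $\Aa$ a unitary $u$ with $uau^{-1}=\alpha(a)$. The circle $\TM=\RM/2\pi\ZM$ acts on $\Bb$ through the {\em dual action} $\eta$, which fixes $\Aa$ and satisfies $\eta_k(u)=e^{\imath k}u$.

\vspace{.1cm}

\noindent A spectral triple over $\Aa$ defines a distance between states \cite{Co94}. The main theorem of Bellissard, Marcolli and Reihani \cite[Theorem~2]{BMR} determines when this metric structure extends to $\Bb$. The extension is easy to write down. The work lies in showing that its Lipschitz ball is compact modulo scalars, and this has so far been done through approximation procedures of some length (see Section~\ref{ssect-hist}).

\begin{prob}
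Can this compactness be read off directly from the commutator with the Dirac operator?
\end{prob}

\noindent It will be shown that it can, and that a single column of the commutator is enough. All other parts of the theorem are proved as well.

\subsection{Definitions and Previous Results}
\label{ssect-def}

\noindent Let $\Aa$ be represented on a Hilbert space $\Hh\neq 0$ and let $D$ be selfadjoint on $\Hh$. For $X=(\Aa,\Hh,D)$ and $a\in\Aa$, set
\begin{equation}
\label{eq-L}
L_X(a)=\sup\left\{\,|\langle D\zeta,a\xi\rangle-\langle\zeta,aD\xi\rangle|\;;\;\zeta,\xi\in\Dom D,\ \|\zeta\|,\|\xi\|\leq 1\right\}\in[0,\infty]\,.
\end{equation}
Any core of $D$ gives the same supremum. If it is finite, then $a$ maps $\Dom D$ into $\Dom D^\ast=\Dom D$, and $L_X(a)=\|[D,a]\|$. Hence $\Cc^1(X)=\{L_X<\infty\}$ is the $\ast$-algebra of {\em all} elements having a bounded commutator with $D$. Being a supremum of continuous seminorms, $L_X$ has closed convex sublevel sets. The set $\{L_X\leq 1\}$ is the {\em Lipschitz ball}, and the {\em Connes metric} on states is
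$$d_X(\rho,\omega)=\sup\{|\rho(a)-\omega(a)|\;;\;L_X(a)\leq 1\}\,.$$

\begin{defini}
\label{def-sms}
$X$ is a spectral triple if $D$ has compact resolvent and $\Cc^1(X)$ is dense in $\Aa$. It is a compact spectral metric space if, in addition, the representation is unital, the metric commutant $\{L_X=0\}$ equals $\CM\id$, and the Lipschitz ball has precompact image in $\Aa/\CM\id$.
\end{defini}

\noindent The reason for this definition is the following criterion, which is not used in the proofs.

\begin{res}[\cite{Pa98,Ri98}]
For a spectral triple with unital representation and metric commutant $\CM\id$, the Connes metric induces the weak$^\ast$ topology exactly when the Lipschitz ball has precompact image in $\Aa/\CM\id$.
\end{res}

\noindent Two immediate consequences of Definition~\ref{def-sms} will be needed. First, the representation is faithful, since its kernel lies in the metric commutant. Second, for a state $\phi$ of $\Aa$, fixed from now on, the convex set
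\begin{equation}
\label{eq-Q}
Q=\{a\in\Aa\;;\;L_X(a)\leq 1,\ \phi(a)=0\}
\end{equation}
is compact. Indeed, it is closed, and it is the image of the Lipschitz ball under the bounded map $a\mapsto a-\phi(a)\id$, which factors through $\Aa/\CM\id$.

\subsection{Main Result}
\label{ssect-main}

\begin{defini}
\label{def-act}
The action of the discrete group $\ZM$ generated by $\alpha$ is equicontinuous on $X$ if $\sup_{n\in\ZM}L_X(\alpha^n(a))<\infty$ for every $a\in\Cc^1(X)$. The dual action is quasi-isometric on $Y=(\Bb,\Kk,\hD)$ if it preserves $\Cc^1(Y)$ and $k\mapsto[\hD,\eta_k(b)]$ is strongly continuous for every $b\in\Cc^1(Y)$. Either action is isometric if it also preserves the seminorm.
\end{defini}

\noindent The metric {\em induced by $Y$} on the states of $\Aa$ is the Connes metric of $(\Aa,\Kk,\hD)$.

\begin{theo}[Bellissard--Marcolli--Reihani]
\label{th-main}
The algebra $\Aa$ carries a compact spectral metric space $X=(\Aa,\Hh,D)$ on which $\alpha$ generates an equicontinuous action if and only if $\XP$ carries a compact spectral metric space $Y=(\XP,\Kk,\hD)$ for which

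(i) the dual action is quasi-isometric,

(ii) $u^{-1}[\hD,u]$ is a bounded operator commuting with $\Aa$,

(iii) the metric induced by $Y$ on the states of $\Aa$ is bi-Lipschitz equivalent to $d_X$.

\noindent More precisely, every such $X$ admits a $Y$ satisfying (i)--(iii) on which the dual action is isometric. Conversely, every $Y$ satisfying (i) and (ii) admits an $X$ satisfying (iii) on which $\alpha$ is isometric.
\end{theo}

\begin{rem}
\label{rem-cont}
Taken literally, \cite[Definition~3]{BMR} asks in (i) for {\em norm} continuity of $k\mapsto[\hD,\eta_k(b)]$ for all $b\in\Cc^1(Y)$. The converse part of Theorem~\ref{th-main} covers that hypothesis, since it assumes less. In the direct part, the argument of \cite[Section~3.4]{BMR} gives strong continuity on all of $\Cc^1(Y)$ and norm continuity on a dense subalgebra, and both are proved below. The literal requirement cannot be met in general: Section~\ref{sect-exam} exhibits an $X$ for which no $Y$ satisfies it together with (ii) and (iii).
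\end{rem}

\subsection{Some History}
\label{ssect-hist}

\noindent The triple $Y$ used below is the {\em regular representation} of \cite{BMR}, a construction going back to \cite{CMRV}. In \cite{BMR} the compactness of its Lipschitz ball occupies an appendix. A bound on the generator of the dual action is extracted from the commutator and integrated into a modulus of continuity. This is combined with a concentration estimate for the Fej\'er kernel, a separate bound on the Fourier coefficients and a subsequence argument. The metric commutant is treated separately.

\vspace{.1cm}

\noindent Hawkins, Skalski, White and Zacharias \cite[Theorem~2.11]{HSWZ} gave a second proof of compactness, by adapting the cut-down procedure of Ozawa and Rieffel \cite{OR05}. Kaad and Kyed \cite{KK21} derived it from Li's criterion for compact group actions \cite[Theorem~4.1]{Li05}. Both papers work with finitely supported elements. Larger groups were treated by Klisse \cite{Kl23} through horofunction boundaries, by Austad, Kaad and Kyed \cite{AKK} through Berezin transforms, and by Latr\'emoli\`ere \cite{La26} through regularization under the dual action. These works reach well beyond Theorem~\ref{th-main}. The present argument relies on $\sum_{n\neq0} n^{-2}<\infty$ and is designed for $\ZM$.

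\vspace{.1cm}

\noindent Its ingredients are known. The Cauchy--Schwarz step is the textbook proof that a $C^1$ function has a uniformly convergent Fourier series. Antonescu and Christensen \cite{AC04} used tail estimates of this kind, with iterated commutators, to obtain metrics from groups of rapid decay; see \cite{CHJ} for transformation groupoids. Versions with operator coefficients appear in B\'edos and Conti \cite{BC13} and, closest to the form used here, in Christensen \cite[Section~5]{Ch21}. The Sobolev bound of \cite[Section~8.1]{BMR}, which serves there to prove boundedness, is the case of the full sum over $n\neq 0$.

\vspace{.1cm}

\noindent The contribution of this note is the observation that one column of $[\hD,b]$ controls both the seminorms of the Fourier coefficients of $b$ and the tail of its Fourier series (Lemma~\ref{lem-col}). This removes the approximation procedure altogether, works on the whole Lipschitz algebra, and gives the metric commutant as a by-product. The converse implication and the verification of (i) and (ii) follow \cite{BMR}. The uniform bound behind (iii) is obtained in \cite[Proposition~2.6]{HSWZ} from the open mapping theorem. Here the usual Baire argument is applied directly to $Q$.

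\subsection{Organization of the Paper}

\noindent Section~\ref{sect-proof} contains the complete proof of Theorem~\ref{th-main}, with the compactness argument in Section~\ref{ssect-ball}. Section~\ref{sect-exam} justifies Remark~\ref{rem-cont} and plays no role in that proof.

\section{Equicontinuous Actions: Proof of Theorem~\ref{th-main}}
\label{sect-proof}

\noindent The passage from $Y$ to $X$ is treated first, then the passage from $X$ to $Y$.

\subsection{The Dual Action}
\label{ssect-dual}

\noindent The average $\EM(b)=\int_\TM\eta_k(b)\,dk/2\pi$ is a contractive projection of $\Bb$ onto $\Aa$. It is faithful: if $\EM(b^\ast b)=0$, the continuous positive integrand vanishes, so $b=0$. The {\em Fourier coefficients} of $b\in\Bb$ are
$$b_n=\EM(u^{-n}b)\in\Aa\,,\qquad n\in\ZM\,.$$
Finite sums $\sum_n u^na_n$ with $a_n\in\Aa$ are dense in $\Bb$, and the coefficients of such a sum are the $a_n$.

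\subsection{Restriction to $\Aa$}
\label{ssect-conv}

\begin{proposi}
\label{prop-conv}
Let $Y=(\Bb,\Kk,\hD)$ be a compact spectral metric space satisfying (i) and (ii). Then $X=(\Aa,\Kk,\hD)$ is a compact spectral metric space on which $\alpha$ is isometric, and the two metrics in (iii) coincide.
\end{proposi}

\noindent{\bf Proof: } Let $b\in\Cc^1(Y)$. By (i) and the uniform boundedness principle, $M=\sup_kL_Y(\eta_k(b))$ is finite. The set $\{L_Y\leq M\}$ is closed and convex, so it contains $\EM(b)$. Thus $\Cc^1(X)$ contains $\EM(\Cc^1(Y))$, which is dense in $\Aa$. The other conditions of Definition~\ref{def-sms} are inherited from $Y$, because $L_X$ is the restriction of $L_Y$ and $\Aa/\CM\id$ is a closed subspace of $\Bb/\CM\id$. The metrics coincide by definition.

\vspace{.1cm}

\noindent By (ii), $u$ and $u^\ast$ belong to $\Cc^1(Y)$. Hence $u$ maps $\Dom\hD$ onto itself and $u^\ast\hD u=\hD+\gamma$, where $\gamma=u^{-1}[\hD,u]$ is bounded and commutes with $\Aa$. So $\alpha(a)=uau^\ast$ preserves $\Dom\hD$ if and only if $a$ does, and in that case
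$$u^\ast[\hD,\alpha(a)]u=[\hD+\gamma,a]=[\hD,a]\,.$$
Therefore $L_X\circ\alpha=L_X$.
\hfill$\Box$

\subsection{The Regular Representation}
\label{ssect-reg}

\noindent For the rest of Section~\ref{sect-proof}, $X=(\Aa,\Hh,D)$ is a compact spectral metric space on which $\alpha$ generates an equicontinuous action. Let $\pi$ be the representation of $\Bb$ on $\ell^2(\ZM,\Hh)$ given by
$$(\pi(a)f)_n=\alpha^{-n}(a)f_n\,,\qquad(\pi(u)f)_n=f_{n-1}\,.$$
Let $J:\Hh\to\ell^2(\ZM,\Hh)$ place a vector at the site $0$. Then
\begin{equation}
\label{eq-coef}
\pi(b)J\xi=(b_n\xi)_{n\in\ZM}\,,\qquad b\in\Bb,\ \xi\in\Hh\,.
\end{equation}
This is clear for $b=u^ma$ and extends, one component at a time, by linearity and continuity. In particular {\em $b$ is determined by its Fourier coefficients}: if they all vanish, then $\EM(b^\ast b)=J^\ast\pi(b)^\ast\pi(b)J=0$, so $b=0$.

\vspace{.1cm}

\noindent Let $\Bb$ act on $\Kk=\ell^2(\ZM,\Hh\oplus\Hh)$ by $\pi\oplus\pi$, and let $Y=(\Bb,\Kk,\hD)$ with
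$$\hD=\bigoplus_{n\in\ZM}\begin{bmatrix}0&D-\imath n\\ D+\imath n&0\end{bmatrix}.$$

\begin{lemma}
\label{lem-triple}
$Y$ is a spectral triple satisfying (i) and (ii), the dual action is isometric, and $\Cc^1(X)\subset\Cc^1(Y)$.
\end{lemma}

\noindent{\bf Proof: } Each block of $\hD$ is selfadjoint on $\Dom D\oplus\Dom D$. So $\hD$ is selfadjoint, and the finitely supported sequences with values in that domain form a core. The $n$-th block of $(1+\hD^2)^{-1}$ consists of two copies of $(1+n^2+D^2)^{-1}$, which is compact with norm at most $(1+n^2)^{-1}$. Hence $\hD$ has compact resolvent. On the core, for $a\in\Cc^1(X)$,
$$[\hD,a]=\bigoplus_n\begin{bmatrix}0&[D,\alpha^{-n}(a)]\\ {[D,\alpha^{-n}(a)]}&0\end{bmatrix},\qquad
u^{-1}[\hD,u]=\bigoplus_n\begin{bmatrix}0&-\imath\\ \imath&0\end{bmatrix}.$$
The first operator is bounded by equicontinuity, and the second formula gives (ii). Thus $\Cc^1(Y)$ contains the finite sums $\sum u^na_n$ with $a_n\in\Cc^1(X)$, and these are dense in $\Bb$.

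\vspace{.1cm}

\noindent The strongly continuous unitary group $(v_kf)_n=e^{\imath nk}f_n$ commutes with $\hD$ and implements $\eta$. Hence $\eta_k$ preserves $\Cc^1(Y)$ and $[\hD,\eta_k(b)]=v_k[\hD,b]v_k^\ast$, which proves (i) and the isometry. For the finite sums above this commutator is a trigonometric polynomial in $k$, so it is even norm continuous.
\hfill$\Box$

\subsection{Compactness of the Lipschitz Ball}
\label{ssect-ball}

\begin{lemma}
\label{lem-col}
If $b\in\Cc^1(Y)$, then every $b_n$ preserves $\Dom D$ and
\begin{equation}
\label{eq-col}
\sum_{n\in\ZM}\Big(\|[D,b_n]\xi\|^2+n^2\|b_n\xi\|^2\Big)\leq L_Y(b)^2\,\|\xi\|^2\,,\qquad\xi\in\Dom D\,.
\end{equation}
\end{lemma}

\noindent{\bf Proof: } Let $f\in\Dom\hD$ be equal to $(\xi,\xi)$ at the site $0$ and to zero elsewhere. By eq.~\eqref{eq-coef}, $(bf)_n=(b_n\xi,b_n\xi)$ and $(b\hD f)_n=(b_nD\xi,b_nD\xi)$. Since $bf\in\Dom\hD$, each $b_n\xi$ lies in $\Dom D$, and
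$$\big([\hD,b]f\big)_n=\big([D,b_n]\xi-\imath n\,b_n\xi\,,\;[D,b_n]\xi+\imath n\,b_n\xi\big)\,.$$
By the parallelogram law, $\|[\hD,b]f\|^2$ is twice the left side of eq.~\eqref{eq-col}, while $\|f\|^2=2\|\xi\|^2$.
\hfill$\Box$

\begin{proposi}
\label{prop-comp}
$Y$ is a compact spectral metric space.
\end{proposi}

\noindent{\bf Proof: } Let $L_Y(b)\leq 1$. Lemma~\ref{lem-col} gives $L_X(b_n)\leq 1$ for all $n$, and $\sum_{n\in F}n^2b_n^\ast b_n\leq\id$ in $\Aa$ for every finite $F\subset\ZM$. Let $N\geq 1$, let $F\subset\{|n|>N\}$ be finite, and let $g$ be a unit vector in any faithful unital representation of $\Bb$. By Cauchy--Schwarz,
$$\Big\|\sum_{n\in F}u^nb_ng\Big\|\leq\sum_{n\in F}\|b_ng\|\leq\Big(\sum_{n\in F}\frac1{n^2}\Big)^{1/2}\Big\langle g,\sum_{n\in F}n^2b_n^\ast b_n\,g\Big\rangle^{1/2}\leq\sqrt{\frac2N}\,.$$
So $\sum_n u^nb_n$ converges in norm. Its sum has the same Fourier coefficients as $b$, hence equals $b$, and
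\begin{equation}
\label{eq-tail}
\Big\|b-\sum_{|n|\leq N}u^nb_n\Big\|\leq\sqrt{\frac2N}\,.
\end{equation}
The compact set $S=Q+\{z\id\;;\;|z|\leq 1\}$ contains $b_0-\phi(b_0)\id$. It also contains $b_n$ for $n\neq0$, because $\|b_n\|\leq1$. By eq.~\eqref{eq-tail}, $b-\phi(b_0)\id$ lies within $\sqrt{2/N}$ of the compact set $\sum_{|n|\leq N}u^nS$, which does not depend on $b$. As $N$ is arbitrary, the image of the Lipschitz ball in $\Bb/\CM\id$ is totally bounded.

\vspace{.1cm}

\noindent In particular this image contains no line, so $L_Y(b)=0$ forces $b\in\CM\id$. The representation is unital by construction.
\hfill$\Box$

\subsection{Equivalence of the Metrics}
\label{ssect-equiv}

\noindent Only (iii) remains. It follows from the next lemma and the definition of the Connes metric, and this completes the proof of Theorem~\ref{th-main}.

\begin{lemma}
\label{lem-equiv}
There is a constant $C$ such that $L_X\leq L_Y\leq CL_X$ on $\Aa$.
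\end{lemma}

\noindent{\bf Proof: } The first inequality is Lemma~\ref{lem-col} for $b=b_0\in\Aa$. By Lemma~\ref{lem-triple}, the closed sets $\{L_Y\leq m\}$, $m\in\NM$, cover the compact set $Q$. By Baire's theorem, one of them contains a neighborhood in $Q$ of some point $c\in Q$. Since $Q$ is convex and bounded, there is $t\in(0,1)$ such that $(1-t)c+ta$ lies in this neighborhood for all $a\in Q$. Then $tL_Y(a)\leq m+(1-t)L_Y(c)\leq 2m$ for $a\in Q$. Both seminorms vanish on $\CM\id$, so by homogeneity $C=2m/t$ works.
\hfill$\Box$

\section{An Example: Failure of Norm Continuity}
\label{sect-exam}

\noindent Let $\Aa$ be the algebra of convergent sequences $a=(a(j))_{j\geq1}$, with limit $a(\infty)$, and let $\alpha$ be the identity. On $\Hh=\bigoplus_{j\geq1}\CM^2$, let
$$a=\bigoplus_j\begin{bmatrix}a(j)&0\\0&a(\infty)\end{bmatrix},\qquad D=\bigoplus_j\begin{bmatrix}0&j\\ j&0\end{bmatrix}.$$
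Then $L_X(a)=\sup_j j\,|a(j)-a(\infty)|$. So $X=(\Aa,\Hh,D)$ is a compact spectral metric space, and the trivial action is equicontinuous on it.

\begin{proposi}
Let $Y=(\XP,\Kk,\hD)$ be any compact spectral metric space satisfying (ii) and (iii) for this $X$, and suppose that the dual action preserves $\Cc^1(Y)$. Then there is $b\in\Cc^1(Y)$ for which $k\mapsto[\hD,\eta_k(b)]$ is not norm continuous.
\end{proposi}

\noindent{\bf Proof: } (a) A selfadjoint $a$ lies in the Lipschitz ball of a triple if and only if $|\rho(a)-\omega(a)|$ is at most the Connes distance of $\rho$ and $\omega$ for all states (compare \cite[Theorem~4.1]{Ri99}). This follows from the Hahn--Banach theorem. Indeed, the selfadjoint part of the ball is closed, convex and symmetric, contains $\RM\id$ and suffices to compute the distance, while a bounded hermitian functional vanishing at $\id$ is a multiple of a difference of states. Hence (iii) provides $C$ such that $C^{-1}L_X\leq L_Y\leq CL_X$ on the selfadjoint part of $\Aa$.

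\vspace{.1cm}

\noindent (b) Write $\delta=[\hD,\,\cdot\,]$ and let $p_j\in\Aa$ be the indicator of $\{j\}$. These projections are mutually orthogonal and commute with $u$. So, with $c_j=p_ju^jp_j/j$, the series $b=\sum_jc_j$ converges in norm. By (a), $\|\sum_{j\leq m}\epsilon_j\delta(p_j)/j\|\leq C$ for every choice of signs $\epsilon_j$. Multiplying on the right by $\sum_{j\leq m}\epsilon_jp_j$ and averaging over the signs shows that $T_m=\sum_{j\leq m}\delta(p_j)p_j/j$ has norm at most $C$. With the contraction $w_m=\sum_{j\leq m}p_ju^j$, the Leibniz rule gives
$$\delta\Big(\sum_{j\leq m}c_j\Big)=T_mw_m-w_mT_m^\ast+\sum_{j\leq m}p_j\,\frac{\delta(u^j)}{j}\,p_j\,.$$
The last sum is block diagonal and $\|\delta(u^j)\|\leq jL_Y(u)$. The right side therefore has norm at most $2C+L_Y(u)$. Since sublevel sets of $L_Y$ are closed, $b\in\Cc^1(Y)$.

\vspace{.1cm}

\noindent (c) The operator $\delta(p_j)$ is skew-adjoint and off-diagonal with respect to $p_j$. Hence $\|\delta(p_j)p_j\|=L_Y(p_j)\geq j/C$, and $(\id-p_j)\delta(c_j)=\delta(p_j)p_ju^j/j$. It follows that $\|\delta(c_j)\|\geq 1/C$ for all $j$. On the other hand, $c_j=\int_\TM e^{-\imath jk}\eta_k(b)\,dk/2\pi$. If $k\mapsto\delta(\eta_k(b))$ were norm continuous, testing against vectors of $\Dom\hD$ as in eq.~\eqref{eq-L} would identify its $j$-th Fourier coefficient with $\delta(c_j)$. The Riemann--Lebesgue lemma would then give $\|\delta(c_j)\|\to0$, a contradiction.
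\hfill$\Box$

\end{document}
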